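\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath,bm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\Sbep{\widehat{\mathbb E}}
\def\tE{\widetilde{\mathbb E}}
\def\Capc{\mathbb V}
\def\cCapc{\mathcal V}
\def\cP{\mathscr P}
\def\cQ{\mathscr Q}
\def\ul{\underline{\lambda}}
\def\ol{\overline{\lambda}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\LARGE\bf Donsker's invariance principle under the sub-linear expectation in Banach spaces, with an application to Chung's law of the iterated logarithm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give necessary and sufficient conditions for Donsker's invariance principle under the sub-linear expectation, in every separable Banach space and for general norming constants. The moment condition of Zhang (2015) is sufficient exactly in the spaces of martingale type 2, so type 2 is not enough. The classical characterization of cotype 2, on the other hand, carries over. As an application we obtain the small deviations and Chung's law of the iterated logarithm in every finite dimension, with no continuity assumption on the capacity. In the non-degenerate case we find all possible values of the lower limit.

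\medskip
{\bf Keywords:} sub-linear expectation; invariance principle; Banach space; martingale type; cotype; small deviation; Chung's law of the iterated logarithm

{\bf AMS 2020 subject classifications:} 60F17; 60B12; 60G65; 60F15; 46B09
\end{abstract}

\section{Introduction}

Consider independent copies $X_1,X_2,\ldots$ of a random vector $X$, defined on a probability space and taking values in a separable Banach space $B$. Put $S_n=X_1+\cdots+X_n$, and let $W_n$ be the polygonal line through the points $(k/n,S_k/\sqrt n)$. For $B=\mathbb R$, Donsker (1951) showed that $W_n$ converges in distribution to a Brownian motion when
\begin{equation}\label{eqclassical}
EX=0,\qquad E\|X\|^2<\infty.
\end{equation}
In a general space this convergence is equivalent to the central limit theorem (Kuelbs (1973)), and three results describe when it holds. Hoffmann-J{\o}rgensen and Pisier (1976) proved that (\ref{eqclassical}) is sufficient if and only if $B$ has type 2. The existence of a Gaussian measure with the covariance of $X$ is sufficient if and only if $B$ has cotype 2 (see Chobanjan and Tarieladze (1977) and Ledoux and Talagrand (1991, Chapter 10)). Finally, Ledoux and Talagrand (1988) found a necessary and sufficient condition valid in every $B$:
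\begin{equation}\label{eqLT}
\lim_{t\to\infty}t^2P(\|X\|>t)=0,\qquad \liminf_{n\to\infty}P(\|S_n\|\le\epsilon\sqrt n)>0\ \text{ for all }\epsilon>0.
\end{equation}

Under Peng's sub-linear expectation $\Sbep$ (see Peng (2019)), Zhang (2015) proved that for real random variables $W_n$ converges to a G-Brownian motion, provided that
\begin{equation}\label{eqZhang}
\Sbep[X]=\Sbep[-X]=0,\qquad \lim_{c\to\infty}\Sbep[(X^2-c)^+]=0.
\end{equation}
From this he derived small deviations and, for a continuous capacity, a version of the law of the iterated logarithm of Chung (1948) and Jain and Pruitt (1975). Necessary and sufficient conditions for the norming $\sqrt n$ were later found by Zhang (2019a) on the line and by Zhang (2019b) in $\mathbb R^d$. Lin and Zhang (2017) gave sufficient conditions on the line when the variance is infinite. Zhou, Sakhanenko and Guo (2020) obtained rates, and Guo and Li (2023) allowed uncertain means. All these results are finite-dimensional. Ibragimov (2013) studied G-expectations on Hilbert spaces, but we know of no counterpart of the three theorems above.

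The purpose of this paper is to establish all three. Under $\Sbep$ the law of each step may be chosen in the light of the previous steps. The symmetrization and Gaussian randomization behind the classical sufficiency proofs are therefore unavailable, and two of the three answers change.
\begin{itemize}
\item The criterion (\ref{eqLT}), with the lower capacity of the small balls, is neither necessary nor sufficient. An exact criterion is obtained by letting the centre of the ball move and adding two conditions on the covariances (Theorem \ref{thMain}). It holds in every $B$ and for every norming that can give a non-zero limit.
\item The condition (\ref{eqZhang}) is sufficient in $B$ if and only if $B$ has \emph{martingale} type 2 (Theorem \ref{thType}). In some spaces of type 2 the invariance principle fails even for a symmetric $X$ with compact range.
\item The pregaussian condition is sufficient if and only if $B$ has ordinary cotype 2 (Theorem \ref{thCotype}). We also obtain explicit necessary and sufficient conditions in $L^p$, $1\le p<\infty$.
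\end{itemize}
The main new tool is an inequality (Theorem \ref{thIneq}) which bounds the mean of a seminorm of $S_n$ by means of the concentration function and the weak variances. Its proof uses the value function of a discounted control problem.

For Chung's law we restrict ourselves to finite dimensions (Theorem \ref{thChung}). We remove the continuity of the capacity, as has been done for the Hartman--Wintner law (see Zhang and Song (2026) and the references there), and we show that the lower limit can take every value between its two bounds. The upper bound needs a non-degeneracy assumption, even on the line.

Section \ref{sectBasic} fixes the setting. Section \ref{sectMain} states the main results and deduces them from the theorems of Sections \ref{sectFinite}, \ref{sectTight} and \ref{sectDeviation}, which treat the finite-dimensional distributions, the tightness and the small deviations.

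\section{Basic Settings}\label{sectBasic}

Throughout, $B$ is a real separable Banach space and $F$ denotes a finite-dimensional subspace of $B$. We put
$$q_F(x)=\inf_{y\in F}\|x-y\|,\qquad U_F=\{f\in B^*:\|f\|\le1,\ f|_F=0\}.$$
Then $q_F=\max_{f\in U_F}f$, and $q_F$ is also the supremum of a countable subset of $U_F$. We write $\bm f=(f_1,\ldots,f_d)$ for a finite family in $B^*$. Given $F$, choose $f_i$ of norm at most one with $\|y\|\le2\max_i|f_i(y)|$ on $F$. The triangle inequality gives
\begin{equation}\label{eqnorm}
\|x\|\le2\max_i|f_i(x)|+3q_F(x),\qquad x\in B.
\end{equation}

\subsection{Sub-linear expectation and tightness}

A sub-linear expectation is a monotone, constant preserving, sub-additive and positively homogeneous functional on a linear space of functions. Let $E$ be a Polish space. A sub-linear expectation $\mathbb F$ on $C_b(E)$ is \emph{tight} if for each $\epsilon>0$ there is a compact set $K$ such that
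\begin{equation}\label{eqtight}
\mathbb F[\varphi]\le\epsilon\quad\text{whenever }\varphi\in C_b(E),\ 0\le\varphi\le I_{K^c}.
\end{equation}
In this case the Borel probability measures dominated by $\mathbb F$ form a convex, weakly compact set, and $\mathbb F[\varphi]$ is the maximum of $\int\varphi\,d\mu$ over this set. This follows from the Hahn--Banach, Daniell--Stone and Prokhorov theorems (cf. Peng (2019)).

Let $\mathcal A\subset C_b(E)$ be an algebra that contains the constants, separates points and is stable under truncation. If $\varphi\in C_b(E)$ and $|\varphi|\le1$, the Stone--Weierstrass theorem gives $\psi\in\mathcal A$ with $|\psi|\le1$ and $|\varphi-\psi|\le\epsilon$ on $K$. Hence
\begin{equation}\label{eqSW}
|\mathbb F[\varphi]-\mathbb F[\psi]|\le3\epsilon\quad\text{for every $\mathbb F$ satisfying (\ref{eqtight}) with this $K$.}
\end{equation}

\subsection{Independence, distribution and capacity}

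Let $(\Omega,\mathscr H,\Sbep)$ be a sub-linear expectation space. Let $X=X_1,X_2,\ldots$ be maps from $\Omega$ to $B$ such that $\varphi(X_1,\ldots,X_n)\in\mathscr H$ for all $\varphi\in C_b(B^n)$. We assume that they are independent and identically distributed (IID) in Peng's sense: for bounded Lipschitz $\varphi$,
$$\Sbep[\varphi(X_1,\ldots,X_n)]=\Sbep\Big[\Sbep[\varphi(\bm x,X)]\big|_{\bm x=(X_1,\ldots,X_{n-1})}\Big].$$
\emph{We always assume that $\varphi\mapsto\Sbep[\varphi(X)]$ is tight.} This is the analogue of the Radon property of a law. It is automatic on a probability space, and in finite dimensions it follows from any moment condition.

Let $\cP$ be the set of laws on $B$ dominated by this functional. We call $X$ \emph{centred} if every $\mu\in\cP$ has Bochner mean zero. A \emph{strategy} is a law on $B^{\mathbb N}$ under which the conditional law of each coordinate, given the preceding ones, lies in $\cP$. Let $\cQ$ be the set of strategies. Representations of the following kind are familiar on the line (cf. Guo and Li (2023)).

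\begin{lemma}\label{lemRep}
For $\varphi\in C_b(B^n)$ we have $\Sbep[\varphi(X_1,\ldots,X_n)]=\sup_{P\in\cQ}E_P[\varphi]$.
\end{lemma}
{\bf Proof.} If $\varphi$ is bounded and Lipschitz, so is $\bm x\mapsto\sup_{\mu\in\cP}\int\varphi(\bm x,y)\mu(dy)$. This supremum is attained up to $\epsilon$ by a kernel that is constant on the cells of a fine countable Borel partition. Induction gives the formula for such $\varphi$. The right side is tight, because $\cP$ is. If $K$ is compact and $0\le\varphi\le I_{K^c}$ is continuous, then for each $\eta>0$ we have $\varphi\le\eta+1\wedge(L\,{\rm dist}(\cdot,K))$ with some $L$. So the left side is tight too, and (\ref{eqSW}) completes the proof. $\Box$

\medskip
From now on the $X_k$ are the coordinates of $B^{\mathbb N}$ and $\mathcal F_k=\sigma(X_1,\ldots,X_k)$. For Borel functions and sets we put
$$\Sbep[g]=\sup_{P\in\cQ}E_P[g],\qquad\Capc(A)=\sup_{P\in\cQ}P(A),\qquad\cCapc(A)=\inf_{P\in\cQ}P(A).$$
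The induction above shows that $h(X_1),h(X_2),\ldots$ are IID for every bounded Borel map $h:B\to\mathbb R^d$. It also shows that any tight family of laws \emph{generates} an IID sequence, for which $\cP$ is the closed convex hull of the family.

Two facts will be used without comment. Under a strategy, the conditional law of the future steps given the past is a strategy. One may also switch at a given time to a new strategy, chosen from a countable list as a Borel function of the past.

If $P$ is a probability on the original space which is dominated by $\Sbep$, then the law of $(X_k)$ under $P$ is a strategy. Indeed, independence gives $E_P[\varphi(X_k)|\mathcal F_{k-1}]\le\Sbep[\varphi(X)]$ for bounded Lipschitz $\varphi$, and countably many such $\varphi$ determine $\cP$.

\subsection{G-normal distribution and G-Brownian motion}

Let $\Sigma$ be a compact convex set of non-negative definite $d\times d$ matrices, and let $G(A)=\frac12\max_{Q\in\Sigma}{\rm tr}(AQ)$ for symmetric $A$. By Denis, Hu and Peng (2011), the $d$-dimensional G-Brownian motion $W$ satisfies
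$$\tE[\varphi(W)]=\sup_\theta E\Big[\varphi\Big(\int_0^{\cdot}\theta(s)\,dw(s)\Big)\Big],\qquad\varphi\in C_b(C([0,1];\mathbb R^d)).$$
Here $w$ is a standard Brownian motion, and $\theta$ runs over the progressively measurable processes with values in $\{Q^{1/2}:Q\in\Sigma\}$. We write $\widetilde\Capc$ and $\widetilde\cCapc$ for the corresponding supremum and infimum of probabilities. The distribution of $W(1)$ is called G-normal. It determines $G$ and has sub-Gaussian tails. We call $G$ \emph{non-degenerate} if every $Q\in\Sigma$ is invertible.

\begin{definition}
A G-Brownian motion in $B$ is a tight sub-linear expectation $\tE$ on $C_b(C([0,1];B))$ such that, for each $\bm f$, the image $\bm f(W)$ of the canonical process is a $G_{\bm f}$-Brownian motion for some $G_{\bm f}$. A G-normal distribution on $B$ is a tight sub-linear expectation on $C_b(B)$ whose images under all $\bm f$ are G-normal.
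\end{definition}
By (\ref{eqSW}), both objects are determined by the family $(G_{\bm f})$.

\section{Main results}\label{sectMain}

Let $b_n>0$, and let $W_n$ now be the polygonal line through $(k/n,S_k/b_n)$, $0\le k\le n$. We write $X\in{\rm IP}(b_n)$ if there is a G-Brownian motion in $B$ such that
$$\Sbep[\varphi(W_n)]\to\tE[\varphi(W)]\quad\text{for all }\varphi\in C_b(C([0,1];B)).$$
We assume that
\begin{equation}\label{eqbn}
b_n\to\infty,\qquad b_{2n}/b_n\to\sqrt2.
\end{equation}
This is no restriction when the limit is non-zero. A non-zero random walk is not tight along any subsequence, and $W_{2n}(1/2)=(b_n/b_{2n})W_n(1)$. Put $Y_n=b_n^{-1}XI\{\|X\|\le b_n\}$.

\begin{theorem}\label{thMain}
The following statements are equivalent.
\begin{description}
\item[\rm(i)] $X\in{\rm IP}(b_n)$.
\item[\rm(ii)] There is a G-normal distribution $\mathbb F$ on $B$ with $\Sbep[\varphi(S_n/b_n)]\to\mathbb F[\varphi]$ for all $\varphi\in C_b(B)$.
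\item[\rm(iii)] The following four conditions hold:
\begin{description}
\item[\rm(C1)] $X$ is centred, and $n\Capc(\|X\|>\epsilon b_n)\to0$ for all $\epsilon>0$;
\item[\rm(C2)] $G_{\bm f}(A)=\lim_n\frac n2\Sbep[\langle A\bm f(Y_n),\bm f(Y_n)\rangle]$ exists and is finite for all $\bm f$ and all symmetric $A$;
\item[\rm(C3)] $\displaystyle\inf_F\limsup_{n\to\infty}\sup_{f\in U_F}n\Sbep[f(Y_n)^2]=0$;
\item[\rm(C4)] $\displaystyle\liminf_{n\to\infty}\inf_{P\in\cQ}\sup_{x\in B}P(\|S_n-x\|\le\epsilon b_n)>0$ for all $\epsilon>0$.
\end{description}
\end{description}
The limit is then the G-Brownian motion determined by $(G_{\bm f})$. If $\dim B<\infty$, then {\rm(C3)} and {\rm(C4)} can be omitted.
\end{theorem}

Like (\ref{eqLT}), this criterion involves the sums. The next results say in which spaces it can be replaced by simple conditions on $X$. Recall that $B$ has \emph{martingale type 2} if there is a constant $C$ such that $E\|\sum d_k\|^2\le C\sum E\|d_k\|^2$ for all finite martingale difference sequences in $B$. By Pisier (1975), this means that $B$ has an equivalent 2-uniformly smooth norm.

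\begin{theorem}\label{thType}
The following statements are equivalent.
\begin{description}
\item[\rm(i)] $B$ has martingale type 2.
\item[\rm(ii)] Every centred $X$ with $\lim_{c\to\infty}\Sbep[(\|X\|^2-c)^+]=0$ belongs to ${\rm IP}(\sqrt n)$.
\item[\rm(iii)] Whenever $\cP$ consists of symmetric laws on one compact set, $\sup_n\Capc(\|S_n\|>t\sqrt n)\to0$ as $t\to\infty$.
\end{description}
\end{theorem}

For $B=\mathbb R$, statement (ii) contains Theorem 3.1 of Zhang (2015). Uniformly smooth spaces are reflexive, so (ii) and (iii) fail in the non-reflexive space of type 2 constructed by James (1978).

We call $X$ \emph{pregaussian} if each $\mu\in\cP$ has the same weak first and second moments as a centred Gaussian measure $\gamma_\mu$ on $B$, and the family $\{\gamma_\mu:\mu\in\cP\}$ is tight.

\begin{theorem}\label{thCotype}
If $X\in{\rm IP}(\sqrt n)$, then $X$ is pregaussian and $\bm f(X)\in{\rm IP}(\sqrt n)$ for all $\bm f$. The converse holds for every $X$ if and only if $B$ has cotype 2.
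\end{theorem}

On a probability space, the case $p>2$ of the following corollary is due to Pisier and Zinn (1978).

\begin{corollary}\label{corLp}
Let $B$ be a separable $L^p$ space, $1\le p<\infty$, and let $b_n=\sqrt n$. Then $X\in{\rm IP}(\sqrt n)$ if and only if $X$ is pregaussian and satisfies {\rm(C1)} and {\rm(C2)}.
\end{corollary}

\begin{remark}\rm
Each difference between Theorem \ref{thMain} and (\ref{eqLT}) is needed. Let $b_n=\sqrt n$.

(a) \emph{The centre in {\rm(C4)} cannot be fixed at $0$.} Let $\cP$ consist of the symmetric laws on the unit circle of the Euclidean plane. Then $X\in{\rm IP}(\sqrt n)$. Under the strategy that always steps orthogonally to the current position, $\|S_n\|=\sqrt n$.

(b) \emph{The limit in {\rm(C2)} need not exist.} Put $c_j=2^{j(j-1)/2}$. Let $\xi_j$ be symmetric, with $|\xi_j|=2^i$ with probability $4^{-i}/j$ whenever $c_j<2^i\le c_{j+1}$, and $\xi_j=0$ otherwise. Then $E\xi_j^2=1$ and $t^2P(|\xi_j|>t)\le2/j$. In $\mathbb R^2$, let $\cP$ be generated by the equal mixtures of the laws of $\xi_{2k-1}e_1$ and $\xi_{2k}e_2$, $k\ge1$. Then $\Sbep[\|X\|^2]=1$, and (C1), (C3) and (C4) hold. For $A={\rm diag}(1,-1)$, however, $n\Sbep[\langle AY_n,Y_n\rangle]$ equals $1/2$ at $n=c_{2k}^2$ and $0$ at $n=c_{2k+1}^2$. This gives a negative answer to the question, raised after Theorem 3.3 of Zhang (2019b), whether the existence of $G$ follows from his other conditions.

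(c) \emph{{\rm(C3)} cannot be omitted.} In the space of null sequences with the supremum norm, let $\cP$ be generated by the laws of $\xi_je_j$. Then (C1) holds, and (C2) holds because $\bm f(e_j)\to0$. Condition (C3) fails because $q_F(e_j)\to1$. For finitely supported $x$ put $\Phi(x)=I\{\|x\|<\rho\}\prod_j\cos(\pi x_j/(2\rho))$. The symmetry of $\xi_j$ and $\cos y\ge1-y^2/2$ give $\int\Phi(x+y)\mu(dy)\ge(1-\pi^2/(8\rho^2))\Phi(x)$ for $\mu\in\cP$. Taking $\rho=\epsilon\sqrt n$ shows that (C4) holds, even with the centre at $0$.
\end{remark}

We turn to Chung's law. Put
$$M_n=\max_{k\le n}\|S_k\|,\qquad\beta(n)=\sqrt{\frac n{\log\log n}},\qquad\Lambda=\liminf_{n\to\infty}\frac{M_n^2}{\beta(n)^2}.$$

\begin{theorem}\label{thChung}
Let $B=\mathbb R^d$ with any norm, and let $X\in{\rm IP}(\sqrt n)$ with a non-degenerate $G$. Then the limits
$$\ul=-\lim_{\epsilon\to0}\epsilon^2\log\widetilde\Capc\Big(\sup_{t\le1}\|W(t)\|\le\epsilon\Big),\qquad
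\ol=-\lim_{\epsilon\to0}\epsilon^2\log\widetilde\cCapc\Big(\sup_{t\le1}\|W(t)\|\le\epsilon\Big)$$
exist in $(0,\infty)$, and the following statements hold.
\begin{description}
\item[\rm(a)] If $x_n\to0$ and $\sqrt nx_n\to\infty$, then
$$x_n^2\log\Capc(M_n\le\sqrt nx_n)\to-\ul,\qquad x_n^2\log\cCapc(M_n\le\sqrt nx_n)\to-\ol.$$
\item[\rm(b)] $\cCapc(\ul\le\Lambda\le\ol)=1$.
\item[\rm(c)] For each $\lambda\in[\ul,\ol]$ there is $P\in\cQ$ with $P(\Lambda=\lambda)=1$. In particular, $\Capc(\Lambda=\lambda)=1$.
\end{description}
If $G$ is degenerate, then $\ul$ still exists in $[0,\infty)$, the first limit in {\rm(a)} holds, and $\cCapc(\Lambda\ge\ul)=\Capc(\Lambda=\ul)=1$.
\end{theorem}

On the line, with $\Sigma=[\underline\sigma^2,\overline\sigma^2]$, Lemma 6.1 of Zhang (2015) gives $\ul=\pi^2\underline\sigma^2/8$ and $\ol=\pi^2\overline\sigma^2/8$.

\begin{remark}\rm
The assertions about $\ol$ can fail when $\underline\sigma=0$, even under (\ref{eqZhang}). For $j\ge3$ put $\delta_j=(\log j)^{-1/2}$, $t_j=2^{j+2}$ and $p_j=\delta_jt_j^{-2}$. Let $\mu_j$ have mass $1-p_j$ at $t_jp_j$ and mass $p_j$ at $-t_j(1-p_j)$. It is centred, and its variance is at most $\delta_j$. So the $\mu_j$ and the symmetric law on $\{\pm1\}$ generate a sequence satisfying (\ref{eqZhang}), with $\underline\sigma=0$ and $\overline\sigma=1$.

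From any starting point, a walk with steps $\mu_j$ surely leaves $[-2^j,2^j]$ within $N_j=\lceil9\cdot4^j/\delta_j\rceil$ steps. Indeed, one negative step is enough, and so are $N_j$ positive steps. Thus $\cCapc(M_{N_j}\le2^j)=0$. In particular, the lower-capacity part of Theorem 6.1 of Zhang (2015) needs an additional assumption such as $\underline\sigma>0$. The strategy that uses $\mu_j$ for $N_j$ steps, for $j=3,4,\ldots$ in turn, gives $M_n^2\ge cn/\sqrt{\log\log n}$ for large $n$, and hence $\Lambda=\infty$.
\end{remark}

We now deduce these results from the theorems of Sections \ref{sectFinite}--\ref{sectDeviation}. In each sufficiency proof the point is to verify that
\begin{equation}\label{eqflat}
\inf_F\limsup_{n\to\infty}\Sbep[q_F(S_n)]/b_n=0.
\end{equation}

\pf{Proof of Theorem \ref{thMain}.} Clearly (i) implies (ii), and (ii) implies (iii) by Theorem \ref{thNec}. Under (C1) and (C2), Theorem \ref{thFinite} gives the convergence of every $\bm f(W_n)$. This settles the case $\dim B<\infty$. In general, by Theorem \ref{thTight}, it remains to derive (\ref{eqflat}) from (iii).

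Fix $\epsilon\in(0,1)$, and let $\alpha>0$ be smaller than the lower limit in (C4). Choose $F$ for which the upper limit in (C3) is less than $(\epsilon\alpha)^2$. Apply Theorem \ref{thIneq} with $t=\epsilon b_n$ and $b=\epsilon\alpha^2b_n$. By (\ref{eqtail}), the quantity $v$ there is at most $\epsilon\alpha b_n+o(b_n)$. Hence
$$\limsup_{n\to\infty}\Sbep[q_F(S_n)]/b_n\le(32+128+2048)\epsilon.\qquad\Box$$

\pf{Proof of Theorem \ref{thType}.} Assume (i), and let $X$ be as in (ii). Uniform integrability gives (C1) and (C2). Together with the tightness of $\cP$, it also gives $\inf_F\Sbep[q_F(X)^2]=0$. For $\eta>0$ choose a Borel map $\pi:B\to F$ with $\|x-\pi(x)\|\le q_F(x)+\eta$. Under $P\in\cQ$ put
$$d_k=X_k-\pi(X_k)-E_P[X_k-\pi(X_k)|\mathcal F_{k-1}].$$
Then $X_k-d_k\in F$, so $E_P[q_F(S_n)^2]\le E_P\|\sum d_k\|^2\le4Cn\Sbep[(q_F(X)+\eta)^2]$. This proves (\ref{eqflat}), and (ii) follows from Theorems \ref{thFinite} and \ref{thTight}. Clearly (ii) implies (iii).

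Assume (iii). Consider dyadic martingales $Z_k=\sum_{i\le k}\varepsilon_iv_i$, $k\le n$, where the $\varepsilon_i$ are independent signs and $v_i\in B$ is a function of $\varepsilon_1,\ldots,\varepsilon_{i-1}$. Put $Z^*=\max_k\|Z_k\|$ and $s^2=\sum_i\|v_i\|^2$.

\emph{Step 1.} There is $C_1\ge1$ such that, for all $n$,
\begin{equation}\label{eqstep1}
P(\|Z_n\|>C_1\sqrt n)\le1/36\quad\text{whenever all }\|v_i\|\le1.
\end{equation}
Otherwise, for each $j$ there is a dyadic martingale with $\|v_i\|\le1/j$ and $P(\|Z_{n_j}\|>j\sqrt{n_j})>1/36$. Each of these has finitely many possible increments, so all the increments together with $0$ form a compact set. Let $\cP$ consist of the symmetric laws on this set. The increments of each of our martingales follow a strategy, which contradicts (iii).

\emph{Step 2.} Suppose that $s\le1$ everywhere. Take an integer $N\ge\sqrt n$ and put $m_i=1\vee\lceil N\|v_i\|\rceil$. Replace the step $\varepsilon_iv_i$ by a simple random walk with steps $\pm v_i/m_i$, run until its net number of steps is $\pm m_i$. After the last of these walks, continue with zero steps. The new martingale is dyadic and its steps have norm at most $1/N$. It reaches a copy of $Z_n$ at a time of mean $E\sum m_i^2\le2N^2+2n\le4N^2$. Markov's inequality and (\ref{eqstep1}) at time $144N^2$ give $P(\|Z_n\|>C_2)\le1/18$, where $C_2=12C_1$. By stopping, the same bound holds for $Z^*$.

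\emph{Step 3.} We use the extrapolation of Burkholder (1973). Restart an arbitrary dyadic martingale when its norm first exceeds $t$, and stop it just before its square function exceeds $t/C_2$. This is allowed because the $v_i$ are predictable. Step 2 gives
$$P(Z^*>3t,\ s\le t/C_2)\le\tfrac1{18}P(Z^*>t).$$
Integrating against $2t\,dt$ yields $E\|Z_n\|^2\le C_3E[s^2]$ with $C_3=18C_2^2$.

\emph{Step 4.} Following Pisier (1975), let $\Psi(x)$ be the supremum of $E\|x+Z_n\|^2-2C_3E[s^2]$ over all dyadic martingales. Then $\Psi$ is convex and $\|x\|^2\le\Psi(x)\le2\|x\|^2$. Adding a first step $\pm y$ shows that $\Psi(x+y)+\Psi(x-y)\le2\Psi(x)+4C_3\|y\|^2$. For a centred square-integrable random vector $\zeta$, Jensen's inequality gives $E\Psi(x-\zeta)\ge\Psi(x)$. So $E\Psi(x+\zeta)\le\Psi(x)+4C_3E\|\zeta\|^2$. Iterating this conditionally proves (i). $\Box$

\pf{Proof of Theorem \ref{thCotype}.} Let $X\in{\rm IP}(\sqrt n)$. The assertion on $\bm f(X)$ is clear. By the proof of Theorem \ref{thMain} and by Theorem \ref{thTight}, the laws of $S_n/\sqrt n$ under all strategies form a tight family. Under $\mu^{\otimes\mathbb N}$ these laws therefore converge, by the scalar central limit theorem, to a Gaussian measure $\gamma_\mu$ in the closure of that family. So $X$ is pregaussian.

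If the converse holds whenever $\cP$ is a singleton, then every classical pregaussian vector satisfies the central limit theorem. This forces cotype 2 (Ledoux and Talagrand (1991, Theorem 10.7)).

Now let $B$ have cotype 2. There is then a constant $C$ such that
\begin{equation}\label{eqcotype}
E\|Z\|^2\le C\int\|x\|^2\,d\gamma
\end{equation}
whenever $Z$ has the same weak first and second moments as a centred Gaussian measure $\gamma$ (Ledoux and Talagrand (1991, Proposition 9.25)). Let $X$ be pregaussian. The weak closure $\Gamma$ of $\{\gamma_\mu\}$ is a compact set of centred Gaussian measures. By Fernique's theorem, their moments of each order are uniformly bounded. So $\Sbep[\|X\|^2]<\infty$ by (\ref{eqcotype}), and $X$ is centred.

Fix $\epsilon>0$. For each $\gamma\in\Gamma$ there is a bounded operator $T$ of finite rank with $\int\|x-Tx\|^2d\gamma<\epsilon$. One may take the conditional expectation of $x$ given sufficiently many functionals from a separating sequence. The inequality persists in a neighbourhood of $\gamma$ in $\Gamma$. Hence finitely many operators $T_1,\ldots,T_m$ serve for all of $\Gamma$. Let $F$ be the sum of their ranges.

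For $P\in\cQ$, the average $\bar\mu=n^{-1}\sum_{k\le n}P\circ X_k^{-1}$ belongs to $\cP$. Martingale differences are orthogonal, so $S_n/\sqrt n$ has the covariance of $\gamma_{\bar\mu}$. Applying (\ref{eqcotype}) to $(I-T_j)S_n/\sqrt n$, with $T_j$ chosen for $\gamma_{\bar\mu}$, gives $E_P[q_F(S_n)^2]\le C\epsilon n$. Thus (\ref{eqflat}) holds, and Theorem \ref{thTight} applies. $\Box$

\pf{Proof of Corollary \ref{corLp}.} Since $L^p$ has cotype 2 for $p\le2$, only the sufficiency for $p>2$ remains. The identity of $L^p$ is a strong limit of contractions $T$ of finite rank. By tightness and Fernique's theorem we can choose $R=I-T$ with $\int\|Rx\|^pd\gamma_\mu\le\epsilon^p$ for all $\mu\in\cP$. The description of pregaussian laws on $L^p$ (Ledoux and Talagrand (1991, Section 9.3)) gives
$$\Big\|\int(Rx)^2\mu(dx)\Big\|_{p/2}\le\Big(\int\|Rx\|^pd\gamma_\mu\Big)^{2/p}\le\epsilon^2.$$
Under $P\in\cQ$, let $d_k$ be $n^{-1/2}RX_kI\{\|X_k\|\le\sqrt n\}$ minus its conditional mean. Apply Rosenthal's inequality for real martingales (Burkholder (1973)) at each point of the underlying measure space, and integrate. We obtain
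$$E_P\Big\|\sum d_k\Big\|^p\le C_pE_P\Big\|\sum E_P[d_k^2|\mathcal F_{k-1}]\Big\|_{p/2}^{p/2}+C_p\sum E_P\|d_k\|^p\le C_p\epsilon^p+C_p4^pn\Sbep[\|Y_n\|^p].$$
By (C1), $n\Sbep[\|Y_n\|^p]\le n^{1-p/2}\int_0^{\sqrt n}pt^{p-1}\Capc(\|X\|>t)\,dt\to0$. By (\ref{eqtail}), $E_P\|RS_n/\sqrt n-\sum d_k\|\to0$ uniformly in $P$. Taking for $F$ the range of $T$ gives (\ref{eqflat}). $\Box$

\pf{Proof of Theorem \ref{thChung}.} We may replace $B$ by the smallest subspace that carries all $\mu\in\cP$, the case of the subspace $\{0\}$ being trivial. The existence of the constants and (a) are then contained in Theorem \ref{thDev}.

\emph{Step 1: two Borel--Cantelli criteria.} Fix $P\in\cQ$ and $\lambda\ge0$. Suppose that for each $c\in(0,\lambda)$ there is $\eta>0$ with
\begin{equation}\label{eqBC1}
P\big(M_n^2\le c\beta(n)^2\big)\le(\log n)^{-1-\eta}\quad\text{for large }n.
\end{equation}
Apply the Borel--Cantelli lemma along $n=\lfloor\rho^k\rfloor$, use the monotonicity of $M_n$, and let $\rho\downarrow1$. This gives $\Lambda\ge\lambda$ a.s.

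For the other direction put $n_k=(k!)^2$, so that $\log\log n_k\sim\log k$. Condition (C2) gives $\Sbep[\|X\|^2]<\infty$. By Doob's inequality, $\sum_kE_P[M_{n_{k-1}}^2]/\beta(n_k)^2\le C\sum_kk^{-2}\log k<\infty$, and so $M_{n_{k-1}}/\beta(n_k)\to0$ a.s. By the conditional Borel--Cantelli lemma, $\Lambda\le c$ a.s. as soon as
\begin{equation}\label{eqBC2}
\sum_kP\Big(\max_{n_{k-1}\le j\le n_k}\|S_j-S_{n_{k-1}}\|^2\le c\beta(n_k)^2\,\Big|\,\mathcal F_{n_{k-1}}\Big)=\infty\quad\text{a.s.}
\end{equation}
By (a), every strategy satisfies (\ref{eqBC1}) for $c<\ul$ and (\ref{eqBC2}) for $c>\ol$. This proves (b).

\emph{Step 2: the strategy for {\rm(c)}.} Write $\lambda=\theta\ul+(1-\theta)\ol$ with $\theta\in[0,1]$, and put $l_k=\lfloor\theta(n_k-n_{k-1})\rfloor$. Call the interval $(n_{k-1},n_k-l_k]$ \emph{fast} and the interval $(n_k-l_k,n_k]$ \emph{slow}. We need to define $P$ only for large $k$.

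If $k$ is an odd multiple of $2^{i-1}$, put $r_k^2=(\lambda+1/i)\beta(n_k)^2$. On the $k$th slow interval, let the steps follow a strategy which gives $\{M_{l_k}\le r_k\}$ at least half of its upper capacity.

Put $\epsilon_t=(\log\log t)^{-1/4}$. Cut every non-empty fast or slow interval into blocks $(t,t+m]$ with $\epsilon_t^2t\le m\le3\epsilon_t^2t$. At the start of a fast block put
$$R_t=(1+\epsilon_t)\max\{M_t,\epsilon_t\beta(t)\}.$$
If $R_t\le\epsilon_t^{-1/2}\beta(t)$, then $m/R_t^2\ge1/\epsilon_t$. By the first limit in (\ref{eqdev}) for $\cCapc$, we can then choose the strategy on this block so that
\begin{equation}\label{eqfast}
P(M_{t+m}\le R_t|\mathcal F_t)\le\exp\{-(\ol-o(1))m/R_t^2\},
\end{equation}
where $o(1)$ is deterministic as $t\to\infty$. Countably many choices suffice, since we may round $S_t$ to a $1$-net and use the radius $\lceil R_t\rceil+1$. For larger $R_t$ we use any fixed strategy.

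\emph{Step 3: $\Lambda\le\lambda$.} Fix $i$ and $\delta\in(0,1)$, put $c=\lambda+1/i$, and let $k$ be an odd multiple of $2^{i-1}$. Consider the following event. The displacement during the $k$th fast interval stays within $r_k$ and ends within $\delta r_k$, and the displacement during the $k$th slow interval stays within $r_k$. By the second limit in (\ref{eqdev}), its conditional probability given $\mathcal F_{n_{k-1}}$ is at least $k^{-\lambda/c-o(1)}$. So (\ref{eqBC2}) holds with $(1+\delta)^2c$ in place of $c$. Let $i\to\infty$ and $\delta\to0$.

\emph{Step 4: $\Lambda\ge\lambda$.} Fix $c\in(0,\lambda)$ and $\eta\in(0,1)$, and let $D_n=\{M_n^2\le c\beta(n)^2\}$. Consider the blocks contained in $(\eta n,n]$. There are $O(\epsilon_n^{-2})$ of them, each of length $O(\epsilon_n^2n)$. On $D_n$, all the fast ones have $R_t\le(1+o(1))\sqrt c\,\beta(n)$, so (\ref{eqfast}) applies.

Call a fast block \emph{exceptional} if $M_{t+m}>R_t$. After the first such block the running maximum is at least $\epsilon_n\beta(\eta n)$, and each further one multiplies it by at least $1+\epsilon_n$. So on $D_n$ there are $O(\epsilon_n^{-1}\log\epsilon_n^{-1})$ exceptional blocks, and their total length is $o(n)$.

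The set of exceptional blocks can be specified in $2^{O(\epsilon_n^{-2})}=(\log n)^{o(1)}$ ways. Fix it, and condition successively on the other blocks. A fast block of length $m$ contributes a factor at most $\exp\{-(\ol-o(1))m/(c\beta(n)^2)\}$, by (\ref{eqfast}). A slow block contributes the same factor with $\ul$ in place of $\ol$, by (\ref{eqdev}) for $\Capc$. The slow intervals occupy at most $\theta n$ of $(0,n]$, and $\ol(1-\eta)-(\ol-\ul)\theta=\lambda-\eta\ol$. Therefore
$$P(D_n)\le(\log n)^{-(\lambda-\eta\ol)/c+o(1)}.$$
For small $\eta$ this gives (\ref{eqBC1}), and (c) is proved.

In the degenerate case, use (\ref{eqBC1}) for $c<\ul$, and Steps 2 and 3 with $\lambda=\ul$ and $\theta=1$. These involve only $\Capc$. $\Box$

\section{Convergence of the finite-dimensional distributions}\label{sectFinite}

We use the following case of Theorem 3.1 of Zhang (2019b). It is stated there for step processes. The polygonal version follows because the largest step tends to zero in capacity and the limit is tight.

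\begin{lemma}\label{lemZhang}
Let $n\to\infty$ along a sequence of integers. For each $n$, let $Z_{n,1},\ldots,Z_{n,n}$ be bounded IID random vectors in $\mathbb R^d$ under a sub-linear expectation. Suppose that, for all $\epsilon>0$, $y\in\mathbb R^d$ and symmetric $A$,
$$n\Sbep[(|Z_{n,1}|^2-\epsilon)^+]\to0,\qquad n\Sbep[\langle y,Z_{n,1}\rangle]\to0,\qquad\tfrac n2\Sbep[\langle AZ_{n,1},Z_{n,1}\rangle]\to G(A)\in\mathbb R.$$
Then the polygonal partial sum process converges in distribution to the G-Brownian motion.
\end{lemma}

\begin{theorem}\label{thFinite}
The tail condition in {\rm(C1)} implies that
\begin{equation}\label{eqtail}
\frac n{b_n}\Sbep\big[\|X\|I\{\|X\|>\epsilon b_n\}\big]\to0\quad\text{for all }\epsilon>0.
\end{equation}
If {\rm(C1)} holds and the limits in {\rm(C2)} exist for a given $\bm f$ along a subsequence, then $\bm f(W_n)$ converges along this subsequence to the $G_{\bm f}$-Brownian motion.
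\end{theorem}
{\bf Proof.} For large $m$ we have $b_m\le b_{2m}\le\frac32b_m$. So for large $n$ the expectation in (\ref{eqtail}) is at most
$$\sum_{j\ge0}\epsilon b_{2^{j+1}n}\Capc(\|X\|>\epsilon b_{2^jn})\le\frac{6\epsilon b_n}n\sup_{m\ge n}m\Capc(\|X\|>\epsilon b_m).$$
This proves (\ref{eqtail}). Apply Lemma \ref{lemZhang} to the uniformly bounded vectors $Z_{n,k}=b_n^{-1}\bm f(X_k)I\{\|X_k\|\le b_n\}$. Its first condition follows from the tail condition, and its second from the centring and (\ref{eqtail}). The truncation changes the path only on an event of capacity at most $n\Capc(\|X\|>b_n)\to0$. $\Box$

\begin{theorem}\label{thNec}
Statement {\rm(ii)} of Theorem \ref{thMain} implies {\rm(C1)--(C4)}.
\end{theorem}
{\bf Proof.} Let $0<\epsilon\le1/10$. Since $\mathbb F$ is tight, there is a finite set $H$ with $\limsup_n\Capc({\rm dist}(S_n/b_n,H)>\epsilon)\le\epsilon$. So the lower limit in (C4) is at least $(1-\epsilon)/|H|$, and (C4) holds. Moreover, for $F={\rm span}\,H$,
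\begin{equation}\label{eqF}
\limsup_{n\to\infty}\Capc(q_F(S_n)>\epsilon b_n)\le\epsilon.
\end{equation}

Next we prove (C1). Let $f\in B^*$ and $\mu_n\in\cP$. Under $\mu_n^{\otimes\mathbb N}$, the variables $f(X_k)/b_n$, $k\le n$, form a classical null array with tight row sums. Each limit law is infinitely divisible. It is also dominated by a G-normal distribution, so it has sub-Gaussian tails. An infinitely divisible law with such tails has zero L\'evy measure (Sato (1999, Theorem 26.1)). The classical convergence criterion for null arrays now gives $n\mu_n(|f|>\eta b_n)\to0$ for all $\eta>0$. Since the $\mu_n$ are arbitrary,
\begin{equation}\label{eqscalar}
n\Capc(|f(X)|>\eta b_n)\to0.
\end{equation}
Under $\mu^{\otimes\mathbb N}$, $\mu\in\cP$, take an independent copy $(X_k')$ of the sequence. By L\'evy's inequality and (\ref{eqF}), for large $n$ and all $\mu$,
$$P\Big(\max_{k\le n}q_F(X_k-X_k')>2\epsilon b_n\Big)\le2P\big(q_F(S_n-S_n')>2\epsilon b_n\big)\le5\epsilon.$$
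Hence $nP(q_F(X-X')>2\epsilon b_n)\le-\log(1-5\epsilon)\le10\epsilon$. By the tightness of $\cP$, $P(\|X'\|\le\epsilon b_n)\ge1/2$ for large $n$, and so $n\Capc(q_F(X)>3\epsilon b_n)\le20\epsilon$. With (\ref{eqnorm}) and (\ref{eqscalar}) we get
$$\limsup_{n\to\infty}n\Capc(\|X\|>10\epsilon b_n)\le20\epsilon.$$
The left side does not decrease as $\epsilon\downarrow0$, so it vanishes. By (\ref{eqtail}), every $\mu\in\cP$ has a mean. This mean is zero by the law of large numbers, because $S_n/b_n$ is bounded in probability and $b_{2^j}/2^j\to0$. So (C1) holds.

Now let $\|f_n\|\le1$, $\mu_n\in\cP$ and $s_n^2=nE_{\mu_n}[f_n(Y_n)^2]$. Consider a subsequence on which $s_n$ is bounded away from zero. Along it, (C1), (\ref{eqtail}) and Lindeberg's theorem give
\begin{equation}\label{eqLind}
f_n(S_n)/(b_ns_n)\overset d\to N(0,1)\quad\text{under }\mu_n^{\otimes\mathbb N}.
\end{equation}
If $f_n\in U_F$ and $s_n>\epsilon$, this contradicts (\ref{eqF}), since $P(|N(0,1)|>1)>1/10$. This proves (C3).

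For a fixed $f$, (\ref{eqLind}) and (ii) show that $n\Sbep[f(Y_n)^2]$ is bounded. So the functions of $A$ in (C2) are uniformly Lipschitz, and every subsequence has a further subsequence along which they converge. By Theorem \ref{thFinite}, the limit is the function $G$ of the image of $\mathbb F$ under $\bm f$. It does not depend on the subsequence, and (C2) follows. $\Box$

\section{Tightness}\label{sectTight}

The first theorem is the usual argument by finite-dimensional approximation (cf. Ledoux and Talagrand (1991, Chapter 2)).

\begin{theorem}\label{thTight}
Suppose that $X$ is centred, that every $\bm f(W_n)$ converges to a G-Brownian motion, and that (\ref{eqflat}) holds. Then $\{P\circ W_n^{-1}:P\in\cQ,\ n\ge1\}$ is tight, and $X\in{\rm IP}(b_n)$.
\end{theorem}
{\bf Proof.} Let $\epsilon>0$. Under each strategy $q_F(S_k)$ is a submartingale. By (\ref{eqflat}) and Doob's inequality, there is $F$ with $\Capc(\sup_tq_F(W_n(t))>\epsilon)\le\epsilon$ for large $n$. Take $\bm f$ as in (\ref{eqnorm}). For large $n$, outside an event of capacity $\epsilon$, the path $\bm f(W_n)$ lies in a fixed finite union of sets of diameter at most $\epsilon$. So, outside an event of capacity $2\epsilon$, $W_n$ lies in a fixed finite union of sets of diameter at most $8\epsilon$. For each single $n$ the family of laws is tight, because $\cP$ is. Since $C([0,1];B)$ is complete, the whole family is tight.

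By assumption, $\Sbep[\varphi(W_n)]$ converges when $\varphi(x)=\psi(\bm f(x))$ with $\psi$ bounded and continuous. These functions form an algebra to which (\ref{eqSW}) applies, uniformly in $n$. So the limit exists for every bounded continuous $\varphi$. It is a tight sub-linear expectation with the required images. $\Box$

\medskip
The next inequality is the key to Theorem \ref{thMain}. The martingale decomposition of a norm goes back to Yurinskii (1974). Here we decompose a stationary value function, whose convexity lets us bound the fluctuations by the weak variances and the drift.

\begin{theorem}\label{thIneq}
Let $X$ be centred with $\Sbep[\|X\|]<\infty$. Fix $F$, $n\ge1$ and $b,t,\alpha>0$, and put
$$\sigma^2=\sup_{f\in U_F}\Sbep\big[f(X)^2I\{\|X\|\le b\}\big],\qquad r=\Sbep\big[\|X\|I\{\|X\|>b\}\big],\qquad v=\sigma\sqrt n+nr.$$
If $\sup_xP(q_F(S_n-x)\le t)>\alpha$ for every $P\in\cQ$, then
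$$\Sbep[q_F(S_n)]\le32t+\frac{128v}\alpha+\frac{2048b}{\alpha^2}.$$
\end{theorem}
{\bf Proof.} Write $q=q_F$.

\emph{Step 1: centring the ball.} Split each step according to whether $\|X_k\|\le b$, and centre both parts conditionally. This gives
\begin{equation}\label{eqweak}
E_P|f(S_m)|\le\sigma\sqrt n+2nr\le2v,\qquad f\in U_F,\ m\le n,\ P\in\cQ.
\end{equation}
Given $P$, take $x$ with $P(q(S_n-x)\le t)>\alpha$, and $f\in U_F$ with $f(x)=q(x)$. Then $\alpha(q(x)-t)\le2v$ by (\ref{eqweak}). Hence
\begin{equation}\label{eqcentre}
P(q(S_n)\le t')>\alpha\quad\text{for all }P\in\cQ,\qquad\text{where }t'=2t+2v/\alpha.
\end{equation}

\emph{Step 2: the value function.} Let $\mathcal U$ be the set of convex functions $u\ge q$ on $B$ such that $|u(x)-u(y)|\le q(x-y)$. Such a function satisfies $0\le u-q\le u(0)$, and $\mathcal U$ is complete for the uniform distance. Put
$$Tu(x)=\sup_{\mu\in\cP}\int u(x+y)\mu(dy).$$
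By Jensen's inequality $Tu\ge u$. So $u\mapsto(q+nTu)/(n+1)$ maps $\mathcal U$ into itself, and it is a strict contraction. Let $u$ be its fixed point, and put $a=u(0)$. Then
\begin{equation}\label{eqBell}
0\le Tu-u=\frac{u-q}n\le\frac an.
\end{equation}
It follows that $\Sbep[q(S_n)]\le\Sbep[u(S_n)]\le2a$. If $a\le8t'$, we are done. Suppose that $a>8t'$.

Choose a countably valued Borel map $x\mapsto\mu_x\in\cP$ with $\int u(x+y)\mu_x(dy)\ge Tu(x)-a/(8n)$. Let $P$ be the strategy that uses $\mu_{S_{k-1}}$ at step $k$, and let
$$u(S_k)=a+N_k+H_k$$
be the Doob decomposition under $P$, with $N_0=H_0=0$. The predictable part $H$ is non-decreasing by Jensen's inequality. By (\ref{eqBell}),
\begin{equation}\label{eqdrift}
H_n\ge\frac1n\sum_{k=0}^{n-1}\big(u(S_k)-q(S_k)\big)-\frac a8.
\end{equation}

\emph{Step 3: the martingale part.} Fix $x$, and let $f$ be a subgradient of $u$ at $x$. Then $f\in U_F$ and
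$$D(y):=u(x+y)-u(x)=f(y)+R(y),\qquad0\le R(y)\le2\|y\|.$$
For $\mu\in\cP$ we have $\int R\,d\mu=\int D\,d\mu\le a/n$. Therefore
$$\int_{\|y\|\le b}D^2\,d\mu\le2\sigma^2+4b\int R\,d\mu\le2\sigma^2+\frac{4ab}n,\qquad\int_{\|y\|>b}|D|\,d\mu\le r.$$
Splitting the increments of $N$ as in Step 1, we obtain
\begin{equation}\label{eqmart}
E_P|N_n|\le(2n\sigma^2+4ab)^{1/2}+2nr\le2v+2\sqrt{ab}.
\end{equation}

\emph{Step 4: the walk leaves the ball.} The inequalities $\max_{k\le n}|N_k|\le a/8$ and $\max_{k\le n}q(S_k)\le a/4$ cannot hold together. The first gives $u(S_k)\ge7a/8$ for all $k\le n$. With the second, (\ref{eqdrift}) then gives $H_n\ge a/2$, so that $u(S_n)\ge11a/8$. But $u(S_n)\le a+q(S_n)\le5a/4$.

Let $\tau$ be the first $k$ with $q(S_k)>a/4$. On $\{\tau\le n\}$ choose $f$, from a fixed countable subset of $U_F$, with $f(S_\tau)>a/4$. If also $q(S_n)\le a/8$, then $|f(S_n-S_\tau)|>a/8$. By (\ref{eqweak}), this has conditional probability at most $16v/a$ given $\mathcal F_\tau$. Now (\ref{eqcentre}), Doob's inequality and (\ref{eqmart}) yield
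$$\alpha<P(q(S_n)\le a/8)\le P\Big(\max_{k\le n}|N_k|>a/8\Big)+\frac{16v}a\le\frac{32v}a+16\sqrt{\frac ba}.$$
Thus $a\le\max\{64v/\alpha,1024b/\alpha^2\}$. Since $\Sbep[q(S_n)]\le2a$, the theorem follows. $\Box$

\section{Small deviations}\label{sectDeviation}

In this section $B=\mathbb R^d$ and $X\in{\rm IP}(\sqrt n)$, and no proper subspace carries all $\mu\in\cP$. Then $\max_{Q\in\Sigma}\langle Qy,y\rangle=\Sbep[\langle y,X\rangle^2]>0$ for $y\ne0$, so the convex set $\Sigma$ contains an invertible matrix. Put $M_m(x)=\max_{0\le k\le m}\|x+S_k\|$. We use the blocking method of Mogul'ski\u{\i} (1974), de Acosta (1983) and Zhang (2015), in a form that needs no explicit formula for the limit process.

\begin{theorem}\label{thDev}
Let $(V,\widetilde V)=(\Capc,\widetilde\Capc)$, or let $G$ be non-degenerate and $(V,\widetilde V)=(\cCapc,\widetilde\cCapc)$. Then
$$\lambda=-\lim_{\epsilon\to0}\epsilon^2\log\widetilde V\Big(\sup_{t\le1}\|W(t)\|\le\epsilon\Big)$$
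exists and is finite. It is positive if $G$ is non-degenerate. For each $\delta\in(0,1]$, as $r\to\infty$ and $m/r^2\to\infty$,
\begin{equation}\label{eqdev}
\frac{r^2}m\log\sup_xV(M_m(x)\le r)\to-\lambda,\qquad\frac{r^2}m\log V(M_m\le r,\ \|S_m\|\le\delta r)\to-\lambda.
\end{equation}
\end{theorem}
{\bf Proof.} We first recall the support estimate
\begin{equation}\label{eqtube}
\inf_{\|z\|\le2}\widetilde V\Big(\sup_{t\le1}\|W(t)-tz\|<\epsilon\Big)>0,\qquad\epsilon>0.
\end{equation}
For $\widetilde\Capc$ it suffices to take a constant invertible $\theta$. In the non-degenerate case, let $|\cdot|$ be the Euclidean norm and put $g(x)=(\epsilon^2-|x|^2)^2$. For some $K$ and all $Q\in\Sigma$,
$$\tfrac12{\rm tr}(QD^2g)=4\langle Qx,x\rangle-2(\epsilon^2-|x|^2)\,{\rm tr}\,Q\ge-Kg\quad\text{on }\{|x|\le\epsilon\}.$$
By It\^o's formula, every continuous martingale that starts at $0$ and has covariance rate in $\Sigma$ stays in this ball up to time $1$ with probability at least $e^{-K}$. Girsanov's theorem, with the bounded drift $\theta^{-1}z$, and the Cauchy--Schwarz inequality then give (\ref{eqtube}).

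Put
$$a(T)=\sup_x\widetilde V\Big(\sup_{t\le1}\|x+\sqrt TW(t)\|\le1\Big).$$
By (\ref{eqtube}), $a(T)>0$. In the non-degenerate case, optional stopping applied to $|W|^2$ gives $a(T)\le C/T$.

Fix $T\ge5$ and $0<\epsilon<\delta/2$, and put $m_T=\lfloor Tr^2\rfloor$ and $h=\lceil r^2\rceil$. Apply the invariance principle to Lipschitz approximations of the indicators, using finite nets for $x/r$ and $z/r$. We find $x_0$ with $\|x_0\|\le1$, and $\kappa=\kappa(\epsilon)>0$ independent of $T$, such that for large $r$
\begin{align}
&V(M_{m_T}(x)\le(1-\epsilon)r)\le2a(T)\quad\text{for all }x,\label{eqd1}\\
&V(M_{m_T}(rx_0)\le(1+\epsilon)r)>a(T)/2,\label{eqd2}\\
&V\Big(\max_{k\le h}\|S_k-kz/h\|\le\epsilon r\Big)>\kappa\quad\text{for all }\|z\|\le2r.\label{eqd3}
\end{align}

\emph{Upper bound.} We claim that
\begin{equation}\label{equp}
\sup_xV(M_m(x)\le(1-2\epsilon)r)\le(3a(T))^{\lfloor m/m_T\rfloor}.
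\end{equation}
For $V=\Capc$, condition on successive blocks of length $m_T$ and use (\ref{eqd1}). For $V=\cCapc$, take a countable $\epsilon r$-net. For each point $y$ of the net, choose a strategy under which $\{M_{m_T}(y)\le(1-\epsilon)r\}$ has probability at most $3a(T)$. On each block use the strategy of a net point within $\epsilon r$ of the current position. This proves (\ref{equp}).

\emph{Lower bound.} Starting within $\epsilon r$ of the origin, consider a cycle of three stages:
\begin{itemize}
\item follow the segment to $rx_0$ within $\epsilon r$, for $h$ steps;
\item keep the increments as in (\ref{eqd2}), for a prescribed number of steps not exceeding $m_T$;
\item follow the segment back to the origin within $\epsilon r$, for $h$ steps.
\end{itemize}
During the cycle the norm is at most $(1+3\epsilon)r$, and at its end the norm is at most $\epsilon r$. By (\ref{eqd2}) and (\ref{eqd3}), the cycle has conditional probability at least $\kappa^2a(T)/2$. This holds under a suitable strategy if $V=\Capc$, and under every strategy if $V=\cCapc$. (For $\Capc$, finitely many strategies suffice in (\ref{eqd3}), by the net used to prove it.) For large $r$, every $m\ge m_T$ is a sum of $\lceil m/m_T\rceil$ integers in $[2h,m_T]$. Hence
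\begin{equation}\label{eqlow}
V\big(M_m\le(1+3\epsilon)r,\ \|S_m\|\le\epsilon r\big)\ge(\kappa^2a(T)/2)^{\lceil m/m_T\rceil}.
\end{equation}

\emph{Conclusion.} Let $-\lambda_*$ be the upper limit of the first expression in (\ref{eqdev}), and $-\lambda^*$ the lower limit of the second. By (\ref{equp}) and (\ref{eqlow}),
$$\frac{(1-2\epsilon)^2}T\log\frac1{3a(T)}\le\lambda_*\le\lambda^*\le\frac{(1+3\epsilon)^2}T\log\frac2{\kappa^2a(T)}.$$
So $\lambda^*<\infty$, and $\lambda_*>0$ in the non-degenerate case. Let $T\to\infty$ and then $\epsilon\to0$. We see that $\lambda_*=\lambda^*=-\lim_TT^{-1}\log a(T)$. Call this number $\lambda$; then (\ref{eqdev}) holds.

Finally, fix $\eta>0$ and a large $T$, and let $r\to\infty$ with $m=m_T$. By (\ref{eqdev}) and the invariance principle,
$$\widetilde V\Big(\sqrt T\sup_{t\le1}\|W(t)\|\le1+\eta\Big)\ge e^{-(\lambda+\eta)T}.$$
Also $\widetilde V(\sqrt T\sup_{t\le1}\|W(t)\|\le1)\le a(T)$. So $\lambda$ is the limit in the statement. $\Box$

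\end{document}
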